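\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newcommand{\PP}{\mathbb P}
\newcommand{\KK}{\mathbb K}
\newcommand{\mA}{\mathcal A}
\newcommand{\mE}{\mathcal E}
\newcommand{\mN}{\mathcal N}
\newcommand{\mO}{\mathcal O}
\newcommand{\mP}{\mathcal P}
\newcommand{\mR}{\mathcal R}
\newcommand{\mS}{\mathcal S}
\newcommand{\mY}{\mathcal Y}
\newcommand{\fM}{\mathfrak M}
\newcommand{\fS}{\mathfrak S}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Crit}{Crit}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[theo]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}

\begin{document}

\title{On surfaces of arbitrary degree with lines of the second kind}
\author{Claude}
\date{Autonomous unpublished manuscript}

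\begin{abstract}
We classify the smooth surfaces of degree $d\geq4$ in $\PP^3$ with a separable line of the second kind, in every characteristic. We find their equations and their irreducible families, and we decide which of them come from a ruled surface by Segre's construction. This extends a theorem of Rams and Sch\"utt on quartics in characteristic different from $2,3$.
\end{abstract}

\maketitle

\section{Introduction}

This paper classifies the smooth surfaces in $\PP^3$ that contain a line of the second kind. We allow any degree $d\ge4$ and any algebraically closed field $\KK$, of characteristic $p\geq0$. Let $X=V(f)$ be a smooth surface of degree $d$ containing $\ell=V(x_3,x_4)$, and put $I=(x_3,x_4)$. The planes through $\ell$ cut out a fibration
\[
\pi:X\to\PP^1
\]
by curves of degree $d-1$. The line is called \emph{separable} if the map $\varphi=\pi|_\ell$ is separable, which is automatic unless $p\mid d-1$. The ramification divisor $\mR=\sum r_PP$ of $\varphi$ then has degree $2d-4$. For general $P\in\ell$, let $L_P$ be the tangent line at $P$ to the fiber of $\pi$ through $P$.

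\begin{Definition}
The \emph{contact} $\kappa\in\{3,\dots,d\}$ of a separable line $\ell$ is the intersection multiplicity of $L_P$ and $X$ at a general $P\in\ell$. The line is \emph{of the second kind} if $\kappa\ge4$, that is, if it meets the general fiber in inflection points.
\end{Definition}

Segre \cite{Segre} produced quartics with such lines by perturbing ruled surfaces. For $4\le k\le d$, we say that $X$ is given by \emph{Segre's construction of order $k$} if
\begin{equation}\label{eq:segre}
f=S+h,\qquad h\in I^k,
\end{equation}
where the surface $S$ of degree $d$ is a union of lines meeting $\ell$. For $k=d$, the form $h$ is a product of $d$ planes through $\ell$.

Segre claimed that every complex quartic with a line of the second kind has this shape. Rams and Sch\"utt \cite[Thm.~1.2]{RS} corrected the claim for $d=4$ and $p\ne2,3$. They found three families. A member has the shape \eqref{eq:segre} exactly when all fibers meeting $\ell$ in a single point have Kodaira type $IV$, and this condition has codimension $0$, $1$ and $2$ in the three families.

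To state the general result, let $\Crit(\pi)\subset X$ be the zero scheme of $d\pi$. Its intersection with $\ell$ is a subdivisor of $\mR$, which we write as $\sum(r_P-m_P)P$. We call $(r_P,m_P)$ the \emph{type} of a ramification point $P$, and $M=\sum m_P$ the \emph{defect} of $\ell$. The condition on fibers of type $IV$ will be replaced by
\begin{equation}\label{eq:cond}
\mR\subset\Crit(\pi),\qquad\text{that is,}\qquad M=0.
\end{equation}
Let $\mY_k$ be the variety of those forms $f\in I$ of degree $d$ for which $X$ is smooth and $\ell$ is separable of contact at least $k$.

\begin{theo}\label{thm}
Let $d\geq4$ and let $p$ be arbitrary.
\begin{itemize}
\item[(a)] Let $f\in\mY_k$, where $4\le k\le d$. The lines $L_P$ sweep out an irreducible surface $S_\ell$ of degree $d+M$, and
\[
\Phi f-S_\ell\in I^{k+M}
\]
for a product $\Phi$ of $M$ planes through $\ell$. The surface $X$ is given by Segre's construction of order $k$ if and only if \eqref{eq:cond} holds, and then $S=S_\ell$.
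\item[(b)] Assign to an irreducible component of $\mY_4$ the types of the ramification points of its general member. This is a bijection onto the collections of types with $\sum r_P=2d-4$ allowed by the table below.
\end{itemize}
\end{theo}

In the table, exponents name the number of points of a type, which may be zero. The codimension is taken in the space of forms of degree $d$ vanishing on $\ell$.

\begin{center}\small
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{c|l|l|l}
$p$ & types & restrictions & codimension\\ \hline
$0$ & $(1,0),\ (2,1)^a$ & none & $6d-12$\\ \hline
$\ge5$ & $(1,0)^c,\ (2,1)^a,\ (p,p)^b$ & $b\le2\lfloor\frac{d-1}{p}\rfloor$, & $6d-12+(p-3)b$\\
 & & $(a,c)\ne(1,0)$ & \\ \hline
$3$ & $(1,0),(3,1),(4,2),(6,3),(3,3)$ & none & $6d-12$\\ \hline
$2$ & $(2,0)^c,(2,1),(4,2),(4,4)^b$ & $b<c$ & $6d-12+b$\\
$2$ & $(2,1),(4,2),(4,4)$ & evenly many points & $6d-12$
\end{tabular}
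\end{center}

In particular, for $p=0$ or $p\geq d$ there are exactly $d-1$ families, all of the same dimension. Segre's construction fills one of them and has codimension $1,\dots,d-2$ in the others. Quartics form three families in characteristic $2$ and four in characteristic $3$, where the criterion by fibers of type $IV$ fails (Remark~\ref{rem:IV}). The equations of all members, general or not, are given by Corollary~\ref{cor:eq} together with Lemmas~\ref{lem:odd} and~\ref{lem:two}.

The method also covers higher contact. For $k=d$, the theorem of Rams and Sch\"utt keeps its original form in every degree.

\begin{theo}\label{thm2}
Let $4\le k\le d$. Assume that $p=0$, or that $p\ge d$, or that $k=d$ and $p\nmid d-1$. Then $\mY_k$ has exactly one irreducible component with general defect $M$ for each $0\le M\le(2d-4)/(k-2)$, and no others. This component has dimension $\dim\mY_k-(k-4)M$, and the surfaces \eqref{eq:segre} have codimension $M$ in it.

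For $k=d$ there are thus three families. In this case $X$ has the shape \eqref{eq:segre} if and only if every fiber meeting $\ell$ in a single point consists of lines through that point.
\end{theo}

For $k>4$ in the remaining small characteristics we obtain the equations (Corollary~\ref{cor:eq}, Lemma~\ref{lem:local}), but we do not count the components.

Lines of the second kind escape Segre's bound for the number of lines meeting a given line, so they need separate treatment when lines on surfaces are counted \cite{RS64,RS5,BR}. After \cite{RS}, the closest earlier work is \cite{RS5}. There the lines $L_P$ are parametrized in any degree, and quintics in characteristic zero are studied according to their ramification type. For quartics in characteristics $2$ and $3$, the singular fibers and valencies of such lines are studied in \cite{RS2,V2,V3}.

Our approach is to write the equation of $S_\ell$ as a norm. This reduces the problem to local conditions at the ramification points, and then to the geometry of rational functions with prescribed ramification. For the latter we use theorems of Liu and Osserman \cite{LO}, Mochizuki \cite{Moc} and Wakabayashi \cite{Wak}. In characteristic $2$ we use an invariant of Sugiyama and Yasuda \cite{SY}.

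\medskip
{\em Conventions:} The line $\ell$ is always separable. (If it is not, and the general fiber is smooth along $\ell$, then $L_P=\ell$, and the flex condition merely says that the inseparable degree of $\varphi$ exceeds $2$.) We put $n=d-1$ and write $e_P$ for the ramification index of $\varphi$ at $P$. A form and its zero set are denoted by the same symbol. For $p=0$, the terms $\lfloor r/p\rfloor$ are zero and $p$-th powers are to be omitted.

\section{Segre's construction in arbitrary degree}\label{s:segre}

Write $f=f_1+\dots+f_d$, where $f_i$ has degree $i$ in $x_3,x_4$. Then $f_1=x_4A-x_3B$ with forms $A,B$ of degree $n$ in $x_1,x_2$. These are coprime because $X$ is smooth along $\ell$, and $\varphi=B/A$. We use the coordinates
\[
x=x_1/x_2,\qquad y=x_3/x_2,\qquad\lambda=x_4/x_3,
\]
and identify binary forms with polynomials in $x$. The fibers of $\pi$ are given by
\[
G=f/(x_2^nx_3)=\sum_{j=0}^nG_j(x,\lambda)y^j,\qquad G_0=\lambda A-B .
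\]
The Wronskian $W=W(A,B)=AB'-A'B$ is a form of degree $2n-2$ with divisor $\mR$. Let $\mP$ be the variety of coprime pairs $(A,B)$ with $W\ne0$. It has dimension $2n+2$.

Put $g=f_2(x_1,x_2,A,B)$, a form of degree $3n-1$. The linear map $f_2\mapsto g$ is injective since $x$ has degree $n$ over $\KK(\varphi)$, so it is bijective for dimension reasons. Thus $(f_1,f_2)$ is equivalent to the \emph{triple} $(A,B,g)$, where $(A,B)\in\mP$ and $g$ is arbitrary. The tangent line to the fiber at the point $x=t$ of $\ell$ is
\[
L_t:\quad\lambda=\varphi(t),\quad x=t+w(t)y,\qquad\text{where } w=\omega/A,\quad \omega=g/W .
\]
Here $\omega$ is a rational section of $\mO_\ell(n+1)$.

We may change $(x_1,x_2)$ and $(x_3,x_4)$ linearly. Coordinates are \emph{adapted} to a fiber of $\varphi$ if it lies over a finite value $\lambda_0$ and does not contain $x=\infty$. Local computations are always made in adapted coordinates. At a point $P$ of the fiber, $A$ is then a unit, $x,y$ are local coordinates on $X$, and $\pi\equiv\varphi-w\varphi'y\bmod y^2$. So $\ell\cap\Crit(\pi)$ is defined by $\varphi'$ and $w\varphi'$. It follows that \emph{$m_P$ is the pole order of $\omega$ at $P$}, taken to be zero where $\omega$ is regular.

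Let $t_1,\dots,t_n$ be the roots of $\lambda A-B$ in a separable closure of $\KK(\lambda)$, and put
\begin{equation}\label{eq:N}
N=(\lambda A-B)\prod_{i=1}^n\Bigl(1-\frac{w(t_i)\,y}{x-t_i}\Bigr)=\sum_{j=0}^nN_j(x,\lambda)y^j .
\end{equation}
Up to a factor in $\KK(\lambda)$, this is the product of the equations of the lines $L_{t_i}$. Set $\mN=x_2^nx_3N=\sum\mN_j$. The term $\mN_j$ is a form of degree $n-j$ in $x_1,x_2$, and its coefficients are homogeneous rational functions of degree $j+1$ in $x_3,x_4$.

\begin{lemm}\label{lem:N}
\begin{itemize}
\item[(a)] $\mN$ is the only expression of this shape that has $\mN_0=f_1$ and vanishes on the lines $L_t$. In particular it is independent of the coordinates.
\item[(b)] One has $\mN_1=f_2$, and $\kappa$ is the least $i$ with $f_i\ne\mN_{i-1}$.
\item[(c)] The largest pole order at $\lambda_0$ of a coefficient of $N$ is $\sum_{\varphi(P)=\lambda_0}m_P$.
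\end{itemize}
\end{lemm}

\begin{proof}
Let $H=H_j(x,\lambda)y^j+\cdots$ be a polynomial over $\KK(\lambda)$, written in increasing powers of $y$, with $H_j\ne0$ and $\deg_xH_j<n$. Its restriction to $L_t$ starts with $H_j(t,\varphi(t))y^j$, which is nonzero since $t$ has degree $n$ over $\KK(\varphi(t))$. This proves (a). Applied to $H=G-N$ it proves (b), because $G$ vanishes on $L_t$ to order $\kappa-1\geq2$.

For (c), extend the valuation at $\lambda_0$ to the $t_i$. They are integral, and the leading coefficient of $\lambda A-B$ is a unit. A point $P$ of the fiber accounts for $e_P$ of the factors $x-t_i-w(t_i)y$, and the coefficients of each have least valuation $-m_P/e_P$. Now apply Gauss's lemma.
\end{proof}

We call a triple \emph{$k$-admissible} if $\mN_0,\dots,\mN_{k-2}$ are polynomials, and write $\mA_k$ for the set of such triples. Let $I^k_d$ be the space of forms of degree $d$ in $I^k$.

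\begin{cor}\label{cor:eq}
The forms of degree $d$ that are smooth along $\ell$, with $\ell$ separable of contact at least $k$, are exactly
\begin{equation}\label{eq:f}
f=\mN_0+\dots+\mN_{k-2}+h,\qquad (A,B,g)\in\mA_k,\quad h\in I^k_d .
\end{equation}
Thus $\mY_k$ is an open subset of $\mA_k\times I^k_d$.
\end{cor}

\begin{proof}
Use Lemma~\ref{lem:N}(b). The polynomials $\mN_j$ depend regularly on the triple in $\mA_k$, since they are, one after the other, the unique solutions of the linear systems expressing that $N$ vanishes on $L_t$.
\end{proof}

\begin{prop}\label{prop:segre}
Theorem~\ref{thm}(a) holds.
\end{prop}

\begin{proof}
Let $\Phi(x_3,x_4)$ be the least common denominator of the coefficients of $\mN$. By Lemma~\ref{lem:N}(c) it has degree $M$. The Galois group permutes the distinct linear factors of $N$ transitively, so $S_\ell=\Phi\mN$ is irreducible. It has degree $d+M$ and contains the lines $L_t$. Lemma~\ref{lem:N}(b) gives $\Phi f-S_\ell\in I^{k+M}$.

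If $M=0$, then every plane through $\ell$ cuts $S_\ell$ in lines, and $f=S_\ell+h$ has the shape \eqref{eq:segre}. Conversely, assume \eqref{eq:segre}. Then $S$ and $f$ have the same triple. In a general plane through $\ell$, the curve residual to $\ell$ in $S$ is a union of lines and meets $\ell$ transversally at the $t_i$. So it consists of its tangent lines $L_{t_i}$. By Lemma~\ref{lem:N}(a) we get $S=\mN$, whence $M=0$ and $S=S_\ell$.
\end{proof}

Admissibility can be tested point by point. Define $\Lambda=\sum\gamma_j(x)y^j\in\KK(x)[[y]]$ by $\Lambda(t+w(t)y,\,y)=\varphi(t)$. Writing $\varphi^{[j]}$ for the Hasse derivatives, we have
\begin{equation}\label{eq:gamma}
\gamma_0=\varphi,\qquad\gamma_1=-w\varphi',\qquad\gamma_2=ww'\varphi'+w^2\varphi^{[2]} .
\end{equation}
Whenever $j\geq1$ and $j!\neq0$ in $\KK$, Lagrange's inversion formula gives
\begin{equation}\label{eq:lagrange}
\gamma_j=\frac{(-1)^j}{j!}\,(w^j\varphi')^{(j-1)} .
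\end{equation}

\begin{lemm}\label{lem:local}
A triple is $k$-admissible if and only if $\gamma_1,\dots,\gamma_{k-2}$ are regular at every point of $\ell$, in coordinates adapted to the fiber of that point.
\end{lemm}

\begin{proof}
Suppose that, for all $i<j$, the coefficients of $N_i$ are regular at $\lambda_0$ and $\gamma_i$ is regular on $\varphi^{-1}(\lambda_0)$. The coefficient of $y^j$ in the identity $N(x,y,\Lambda)=0$ shows that $A\gamma_j+N_j(x,\varphi)$ is regular on $\varphi^{-1}(\lambda_0)$. The semilocal ring of this fiber has the basis $1,x,\dots,x^{n-1}$ over the local ring of $\lambda_0$. Hence $\gamma_j$ is regular on the fiber if and only if $N_j$ is regular at $\lambda_0$. The lemma follows by induction on $j$.
\end{proof}

The condition is empty where $\omega$ is regular, so only ramification points matter. Note that $\gamma_1=-g/A^3$ is always regular.

\section{Technical preliminaries}\label{s:tech}

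This section concerns the pairs $(A,B)\in\mP$ alone. A general member of the pencil $\langle A,B\rangle$ is squarefree and coprime to any given form.

\begin{lemm}\label{lem:move}
Let $A$ be a squarefree form of degree $n$ with finite roots. The kernel of $B\mapsto W(A,B)$ is $\KK A$. A form $W$ of degree $2n-2$ coprime to $A$ lies in the image if and only if $W'/W=A''/A'$ at the roots of $A$, and then $B$ is coprime to $A$.

In particular, if $D^pW_0$ is the Wronskian of a pair in $\mP$, then so is $\tilde D^pW_0$ for every nonzero $\tilde D$ with $\deg\tilde D=\deg D$.
\end{lemm}

\begin{proof}
If $(B/A)'=0$, then $B/A$ has no simple poles, so it is constant. The stated equations say that $W\,dx/A^2$ has no residues. Its poles are double and lie at the roots of $A$, so this means that it equals $d(B/A)$ for some $B$. For the last claim, choose $A$ general in its pencil and note that $W'/W$ is unaffected by $p$-th powers.
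\end{proof}

The next estimate is a tangent space computation in the spirit of \cite{Os1}.

\begin{lemm}\label{lem:dim}
Let $p\neq2$. The pairs in $\mP$ whose ramification points have given multiplicities $r_i$ in $\mR$ form a set of codimension at least $\sum(r_i-1-\lfloor r_i/p\rfloor)$.
\end{lemm}

\begin{proof}
Consider the scheme of tuples $(A,B,(P_i))$ with $\varphi'\equiv0\bmod(x-P_i)^{r_i}$. A tangent vector satisfies
\[
(\dot\varphi)'+\dot P_i\,\varphi''\equiv0\bmod(x-P_i)^{r_i},\qquad\dot\varphi=(A\dot B-B\dot A)/A^2 .
\]
As $(\dot A,\dot B)$ varies, the numerator runs through all forms of degree $2n$. Since $\sum r_i=2n-2$, the classes of $\dot\varphi$ modulo the $(x-P_i)^{r_i}$ can be prescribed independently. Read modulo $(x-P_i)^{r_i-1}$, the congruence imposes $r_i-1-\lfloor(r_i-1)/p\rfloor$ conditions on these classes. If $p\nmid r_i$, its last coefficient determines $\dot P_i$. If $p\mid r_i$, we count $\dot P_i$ as a free parameter. In both cases the net number of conditions is $r_i-1-\lfloor r_i/p\rfloor$.
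\end{proof}

Fix integers $j$ and $a,b\ge0$ in one of the following situations:
\begin{itemize}
\item[(i)] $p=0$ or $p>n$, \ $b=0$ and $2\le j\le n-1$;
\item[(ii)] $p\ge5$ and $j=2$;
\item[(iii)] $p=3$, $j=2$ and $a=0$.
\end{itemize}
Let $J(a,b)$ be the variety of tuples $(A,B,V,D)$, where $(A,B)\in\mP$ and $V,D$ are forms of degrees $a,b$, taken up to scalars, such that
\[
W=V^jD^pW_1
\]
for some form $W_1$. Let $H(a,b)$ be the open subset where $VDW_1$ is squarefree.

We need two known irreducibility theorems. In characteristic zero, the rational functions of degree $n$ with $l$ labelled ramification points of given indices $e_1,\dots,e_l$, where $\sum(e_i-1)=2n-2$, form an irreducible variety \cite[Thm.~1.2, Prop.~1.1(c)]{LO}.

For odd $p$, let $l\ge3$ and $0<e_i<p$. Let $\mathrm{Op}$ be the variety of tuples $(z_1,\dots,z_l,\fS)$ with the following properties:
\begin{itemize}
\item the $z_i\in\PP^1$ are distinct, and the quadratic differential $\fS\,dx^2$ is regular away from them;
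\item $\fS-\frac12(1-e_i^2)(x-z_i)^{-2}$ has at most a simple pole at $z_i$;
\item the equation $2Y''+\fS Y=0$ has zero $p$-curvature.
\end{itemize}
Then $\mathrm{Op}/\mathrm{PGL}_2$ is the moduli space of dormant $\mathrm{PGL}_2$-opers of radii $\pm e_i/2$ on smooth $l$-pointed curves of genus zero. It is finite and flat over $\mathcal M_{0,l}$ \cite[Ch.~II, Thm.~2.8]{Moc}, and it is irreducible if nonempty \cite{Wak} (see also \cite[\S3]{AMW}). So $\mathrm{Op}$ is empty or irreducible of dimension $l$. For the relation between dormant opers and rational functions, see \cite{Os2}.

\begin{prop}\label{prop:irr}
The set $H(a,b)$ is dense in $J(a,b)$. If nonempty, it is irreducible of dimension $2n+2-(j-1)a-(p-2)b$, and it stays irreducible when the roots of $V$ and $W_1$ are labelled.
\end{prop}

\begin{proof}
The derivative of an element of $\KK[x]/(D^p)$, written as a polynomial of degree less than $pb$, has no monomials with exponent $\equiv-1\bmod p$. So $D^p\mid\varphi'$ is given locally by $(p-1)b$ equations, and $V^j\mid W/D^p$ by $ja$ more. Hence every component of $J(a,b)$ has at least the stated dimension.

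Let a ramification point have multiplicities $\sigma,u,v$ in $D,V,W_1$. Then
\begin{equation}\label{eq:eps}
\begin{aligned}
r-1-\lfloor r/p\rfloor&=(p-2)\sigma+(j-1)u+\varepsilon,\\
\text{where}\quad\varepsilon&=\sigma+u+v-1-\lfloor(ju+v)/p\rfloor .
\end{aligned}
\end{equation}
In each of (i)--(iii) we have $\varepsilon\geq0$, with equality only if $\sigma+u+v=1$. (In case (i) the last term vanishes, since $r<n$.) Lemma~\ref{lem:dim} now gives the density and the dimension.

For $p=0$, irreducibility is the theorem of Liu and Osserman. Let $p>0$, and let $z_1,\dots,z_l$ be the labelled roots of $W_0=V^jW_1$. Note that $\dim H(a,b)=l+2b+4$. The Schwarzian
\[
\fS=(\varphi''/\varphi')'-\tfrac12(\varphi''/\varphi')^2
\]
is regular at the roots of $D$. At $z_i$ it has the behaviour required above, with $e_i=j+1$ or $2$. The equation $2Y''+\fS Y=0$ has the solutions $(\varphi')^{-1/2}$ and $\varphi(\varphi')^{-1/2}$, so its $p$-curvature vanishes. This defines a map from the labelled space to $\mathrm{Op}$. If $l\le2$, then $\fS$ is determined by the $z_i$, and if $p=3$ it is zero. In these two cases we let $\mathrm{Op}$ be the configuration space of the $z_i$.

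Consider a nonempty fiber of this map, with the $z_i$ finite. Let $E$ be the space of polynomials $F$ of degree at most $n$ such that $F/\sqrt{W_0}$ solves $2Y''+\fS Y=0$. The pairs in the fiber lie in $E\times E$. Conversely, the Wronskian of two elements of $E$ is $W_0$ times a $p$-th power. As $W_0$ has multiplicities less than $p$, this is the $p$-th power of a polynomial of degree at most $b$. So the fiber is open in $E\times E$, and $\dim E\le b+2$ by Lemma~\ref{lem:move}.

The fibers are therefore irreducible of dimension at most $2b+4$. Every component has dimension $l+2b+4$, so it dominates $\mathrm{Op}$ and contains the general fiber. Hence there is only one component.
\end{proof}

\begin{lemm}\label{lem:exist}
In cases (i) and (iii), $H(a,b)$ is nonempty if and only if $ja+pb\le2n-2$. In case (ii), one needs in addition that $b\le2\lfloor n/p\rfloor$ and $(a,pb)\ne(1,2n-4)$.
\end{lemm}

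\begin{proof}
By Proposition~\ref{prop:irr} we may replace $H(a,b)$ by $J(a,b)$.

In case (i), put $r_1=r_2=j\lfloor(n-1)/j\rfloor$ and $r_3=2n-2-2r_1$, so that $0\leq r_i\le n-1$. Fix three distinct points $z_i$. The three spaces of forms of degree $n$ vanishing to order $r_i+1$ at $z_i$ have total dimension $n+2$, and any two of them meet in $0$. So they contain nonzero forms with sum zero, and these span a pencil. Its Wronskian is nonzero and vanishes to order at least $r_i$ at $z_i$. A base point would give a further zero, which is impossible for degree reasons. Since $\sum\lfloor r_i/j\rfloor=\lfloor(2n-2)/j\rfloor$, this pencil serves for all $a$.

In cases (ii) and (iii), write $n=qp+n_0$ with $0\le n_0<p$. Suppose first that $n_0>0$. Take a pair $(A_0,B_0)$ of degree $n_0$ whose Wronskian $W_0$ is a square if $n_0\ne2$, and is $x_1x_2$ if $n_0=2$. For $n_0\ge3$ it exists by case (i). For general forms $F_1,F_2$ of degree $q$, the pair $(A_0F_1^p,B_0F_2^p)$ has Wronskian $W_0(F_1F_2)^p$. By Lemma~\ref{lem:move}, every $W_0\tilde D^p$ with $\deg\tilde D=2q$ is then a Wronskian.

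Let $\deg D=b\le2q$; for $p=3$ this bound follows from $3b\le2n-2$. Take $\tilde D=Dx_1^{2q-b}$ if $n_0\ne2$, and $\tilde D=Dx_1x_2^{2q-b-1}$ if $n_0=2$ and $b<2q$. Then $W/D^p$ is a square times a form of degree at most one, so all $a$ occur. If $n_0=2$ and $b=2q$, then $\tilde D=D$ gives $a=0$.

If $n_0=0$, then $b\le2q-1$. Starting from the function $x^p+x$, we find in the same way that $x_2^{p-2}\tilde D^p$ is a Wronskian whenever $\deg\tilde D=2q-1$. Take $\tilde D=Dx_2^{2q-1-b}$.

It remains to show that the extra conditions in case (ii) are necessary. Let $x=\infty$ be unramified, so that the pencil has a basis of polynomials of degrees $n$ and $n-1$. At a root $z$ of $D$, some member is divisible by $(x-z)^p$. Complete it to a basis whose elements have different degrees, and divide that member by $(x-z)^p$. The new pair is coprime and has Wronskian $W/(x-z)^p$. After $b$ steps the degrees are $n-pi_1\ge0$ and $n-1-pi_2\ge0$, with $i_1+i_2=b$. Hence $b\le2q$. If $pb=2n-4$, the final degrees are $2$ and $1$. The Wronskian of such a pair is squarefree, so $a=0$.
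\end{proof}

\section{Characteristic different from 2}\label{s:odd}

Let $p\ne2$ and $k=4$. Here $\gamma_2=\frac12(w^2\varphi')'$, and Lemma~\ref{lem:local} takes the following form.

\begin{lemm}\label{lem:odd}
A triple is $4$-admissible if and only if at every ramification point either $2m_P\le r_P$, or the polar part of $w^2\varphi'$ is a nonzero $p$-th power. \qed
\end{lemm}

At a point of type $(r,m)$, put $(\sigma,u,v)=(0,m,r-2m)$ in the first case and $(\sigma,u,v)=((2m-r)/p,\,r-m,\,0)$ in the second. Then $m=p\sigma+u$ and $r=p\sigma+2u+v$. Let $D,V,W_1$ be forms with the multiplicities $\sigma,u,v$, and put $a=\deg V$, $b=\deg D$. We obtain
\begin{equation}\label{eq:UVD}
W=V^2D^pW_1,\qquad\omega=\frac{U}{VD^p},\qquad w^2\varphi'=\frac{U^2W_1}{A^4D^p},
\end{equation}
with $U$ coprime to $VD$. The number $pb$ is the degree of the denominator of $g^2/W$, so $b$ can only drop under specialization.

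For fixed $\varphi$ and $m$, the admissible polar parts of $\omega$ at the point depend on $u+\sigma$ parameters. Indeed, the polar part of $w^2\varphi'$ depends on $\sigma$ parameters. It fixes the first $p\sigma$ coefficients of $w$ up to sign, and the other $u$ are free.

\begin{lemm}\label{lem:types}
The general member of a component of $\mA_4$ has only points of the types listed in the table of Theorem~\ref{thm}.
\end{lemm}

\begin{proof}
Let $a,b$ be the invariants of the general member. A tuple $(A,B,V,D,U)$ gives an admissible triple through \eqref{eq:UVD} as soon as
\[
D^p\mid W,\qquad V^2\mid W/D^p,\qquad(U^2W_1A^{-4})'\equiv0\bmod D^p .
\]
There are $(2n+2)+a+b+(n+2+a+pb)$ parameters. As in the proof of Proposition~\ref{prop:irr}, the conditions are given locally by $(p-1)b$, $2a$ and $(p-1)b$ equations. A triple comes from finitely many tuples. So the component has dimension at least $3n+4-(p-3)b$.

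On the other hand, fix the types of all points. For given $(A,B)$, the section $\omega$ depends on $n+2+\sum(u+\sigma)$ parameters. By Lemma~\ref{lem:dim} and \eqref{eq:eps} with $j=2$, the triples with these types form a set of dimension at most
\[
3n+4-(p-3)b-\sum\varepsilon .
\]
All $\varepsilon$ are nonnegative, so they all vanish. For $p\ne3$ this forces $\sigma+u+v=1$, which gives the types $(1,0)$, $(2,1)$, $(p,p)$.

For $p=3$, we have $\varepsilon=0$ exactly when $(\sigma,u,v)=(1,0,0)$, or $\sigma=0$ and $u+2v\le3$. The value $r=2$ is impossible because $\varphi'$ is a derivative. This leaves the types $(3,3)$, $(1,0)$, $(3,1)$, $(4,2)$, $(6,3)$.
\end{proof}

At a point $z$ of type $(p,p)$, admissibility means that $U$ is congruent modulo $(x-z)^p$ to a constant multiple of $A^2W_1^{-1/2}$. These are $p-1$ linear conditions on $U$. At points of the other listed types, $U$ is unconstrained.

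\begin{prop}\label{prop:p5}
Let $p\ne2,3$. The components of $\mA_4$ correspond to the pairs $(a,b)$ with $H(a,b)\ne\emptyset$, where $j=2$. They have dimension $3n+4-(p-3)b$.
\end{prop}

\begin{proof}
Over $H(a,b)$, the forms $U$ satisfying the linear conditions above form a vector bundle of rank $n+2+a+b$, and the general one is coprime to $VD$. By Proposition~\ref{prop:irr}, we obtain an irreducible family of the stated dimension. By Lemma~\ref{lem:types}, every component is the closure of such a family.

Suppose that the family $(a,b)$ lies in the closure of the family $(\tilde a,\tilde b)$. Then $b\le\tilde b$ by semicontinuity. Comparing dimensions shows that the two closures coincide, so $(a,b)=(\tilde a,\tilde b)$.
\end{proof}

\begin{prop}\label{prop:p3}
Let $p=3$. Every collection of the five listed types with $\sum r_P=2n-2$ belongs to exactly one component of $\mA_4$. All components have dimension $3n+4$.
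\end{prop}

\begin{proof}
Let $\nu_1,\dots,\nu_4$ count the points of types $(3,1)$, $(4,2)$, $(6,3)$, $(3,3)$, and put $\beta=\nu_1+\nu_2+2\nu_3+\nu_4$. We require $W=W_0\tilde D^3$, where $W_0$ is squarefree and $\tilde D$ has degree $\beta$. The form $\tilde D$ has $\nu_2$ simple roots in common with $W_0$, together with $\nu_1+\nu_4$ other simple roots and $\nu_3$ double roots.

By Lemma~\ref{lem:exist} and Proposition~\ref{prop:irr}, the labelled space $H(0,\beta)$ is nonempty and irreducible of dimension $2n+2-\beta$. Restrict to squarefree $A$ coprime to $W$. By Lemma~\ref{lem:move}, the condition on $A$ and the labelled roots of $W_0$ does not involve $\tilde D$. So these data form an irreducible variety of dimension $2n-2\beta$.

Now choose the $\nu_1+\nu_3+\nu_4$ new roots of $\tilde D$, a scalar factor of $W$, and $B$ within its class modulo $A$. This gives a nonempty irreducible variety of dimension $2n+2-\nu$, where $\nu=\nu_1+2\nu_2+3\nu_3+\nu_4$. Over it, the forms $U$ make up a vector bundle of rank $n+2+\nu$. So each collection of types gives one irreducible family of dimension $3n+4$. Lemma~\ref{lem:types} completes the proof.
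\end{proof}

\section{Characteristic 2}\label{s:two}

Let $p=2$ and $k=4$. Then $W=C^2$ for a form $C$ of degree $n-1$, and we put $\rho_P=r_P/2$. Write $\varphi=\varphi_0^4+\varphi_1^4x+\varphi_2^4x^2+\varphi_3^4x^3$. Following Sugiyama and Yasuda \cite[\S2]{SY} (see also \cite[\S4]{KLW}), consider
\[
s=\frac{\varphi_1\varphi_3+\varphi_2^2}{\varphi_1^2+x\varphi_3^2}.
\]
The denominator is $\sqrt{\varphi'}=C/A$. Since $\varphi^{[2]}=\varphi_2^4+x\varphi_3^4$ and $\varphi^{[3]}=\varphi_3^4$, we have
\[
s^4=\varphi^{[3]}/\varphi'-(\varphi^{[2]}/\varphi')^2 .
\]
This is the integral form of one sixth of the Schwarzian. Hasse derivatives of order at most $3$ are $\KK(x^4)$-linear. So the classical transformation rules show that $s$ is unchanged by the action of $\mathrm{PGL}_2(\KK(x^4))$ on $\varphi$, and that $s$ is a rational section of $\mO_\ell(-1)$.

Thus $s=T/C$, where $T=A(\varphi_1\varphi_3+\varphi_2^2)$ is a form of degree $n-2$. Explicitly, $T^4=W_2^2+WW_2'$ with $W_2=AB^{[2]}+A^{[2]}B$. To make $C$ and $T$ depend algebraically on $(A,B)$, we tacitly pass to fourth roots of the parameters. This changes neither dimensions nor components.

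Let $\mu_P\le\rho_P$ be the pole order of $s$ at $P$, and put
\[
\tau_P=\rho_P-\mu_P,\qquad c=\sum\mu_P,\qquad\text{so that}\quad\sum\tau_P=n-1-c .
\]
We have $c=0$ if and only if $s=0$. At a ramification point $x=0$ the function $\varphi_1$ vanishes. Hence $\tau_P=0$ if and only if $\varphi_2(0)\neq0$, that is, $e_P=2$.

\begin{lemm}\label{lem:two}
Put $\eta=w\sqrt{\varphi'}$. A triple is $4$-admissible if and only if one of the following holds at each ramification point $P$, say at $x=0$:
\begin{itemize}
\item $\ord\eta\ge\mu_P$, that is, $m_P\le\tau_P$;
\item $\eta$ has a pole of even order $2\sigma\le\rho_P$, \ $\ord s\ge\sigma$, and $\eta'\equiv s^2\eta\bmod x^{2\sigma}$.
\end{itemize}
\end{lemm}

\begin{proof}
Write $\eta=\eta_0^2+x\eta_1^2$. Substituting $w=\eta/(\varphi_1^2+x\varphi_3^2)$ in \eqref{eq:gamma} gives
\[
\gamma_2=\eta(\eta'+s^2\eta)=(\eta_0\eta_1+s\eta)^2+x\eta_1^4 .
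\]
The two summands have orders of different parity. So $\gamma_2$ is regular if and only if $\eta_1$ and $\eta_0\eta_1+s\eta$ are regular. If $\eta$ is regular, this says that $s\eta$ is regular. If $\eta$ has a pole, it forces $\ord\eta=2\ord\eta_0=-2\sigma$ and $\ord s\ge\sigma$. The first expression for $\gamma_2$ then gives the congruence. The bound $2\sigma\le\rho_P$ is the inequality $m_P\le r_P$.
\end{proof}

Let $\mS(c,b)$ be the variety of $(A,B,D)$ such that $s$ has $c$ poles, counted with multiplicity, and $D$ is a form of degree $b$, taken up to scalars, with $D^2\mid C$ and $s\equiv0\bmod D$. Let $\sigma_P$ be the multiplicity of $P$ in $D$.

Consider the sections $\omega$ with $m_P\le\tau_P+2\sigma_P$ and $\eta'\equiv s^2\eta\bmod D^2$. The congruence is linear. At $P$ it determines the $2\sigma_P$ coefficients of $\eta$ with odd exponent between $-2\sigma_P$ and $2\sigma_P$ from those with even exponent. So these sections form a vector bundle over $\mS(c,b)$ of rank
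\begin{equation}\label{eq:rank}
n+2+\sum\tau_P=2n+1-c .
\end{equation}
By Lemma~\ref{lem:two}, $\mA_4$ is the union of the images of these bundles. The general member of each fiber has $m_P=\tau_P+2\sigma_P$.

To describe $\mS(c,b)$, call a pair $(A_0,B_0)$ of coprime monic polynomials \emph{reduced} if $\delta=\deg B_0-\deg A_0$ is positive and odd, and all finite ramification points have index $2$. Its Wronskian is then $C_0^2$, where $C_0$ is the denominator of $s$. We attach to it the module
\[
\fM=\KK[x^4]A_0+\KK[x^4]B_0 .
\]
If $\deg C_0=c$, then $\deg A_0+\deg B_0=2c+1$. Subtracting multiples of $x^{4i}A_0$ from $B_0$ shows that these modules depend on at most $2c-\lfloor\delta/4\rfloor$ parameters.

\begin{lemm}\label{lem:mono}
Let $c\geq1$ and $\delta\in\{1,3\}$. A general pair of monic polynomials of degrees $c+(1\mp\delta)/2$ is reduced, and $C_0$ is squarefree. The function $s$ has $c-1$ distinct finite zeros, and their monodromy group is the full symmetric group.
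\end{lemm}

\begin{proof}
It is at least two conditions for the pencil to have a member with a triple zero at a given point. So the general pair is reduced. Its index at infinity is $1$ or $3$, so the section $s$ is regular there and $T_0=sC_0$ has degree at most $c-1$. For $c=1$, the polynomial $T_0$ is a nonzero constant.

The polynomials $C_0$ and $T_0$ are defined for all pairs, coprime or not. Multiplying a pair by a polynomial $\Theta$ multiplies both by $\Theta$. Now specialize to a fixed reduced pair with $c=1$, multiplied by the generic monic polynomial $\Theta$ of degree $c-1$. Then $C_0$ is squarefree and $T_0$ is a constant multiple of $\Theta$. The Galois group of $\Theta$ is the full symmetric group, and it embeds in the generic one.
\end{proof}

Put $\chi=1$ if $c>0$, and $\chi=0$ if $c=0$.

\begin{prop}\label{prop:S}
Every component of $\mS(c,b)$ has dimension $n+3+c-\chi b$. At its general member, each ramification point has
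\[
(\rho,\mu,\sigma)\in\{(1,1,0),\ (1,0,0),\ (2,0,0),\ (2,0,1)\}.
\]
For given numbers of such points with $\sum\rho_P=n-1$, there is exactly one component if $b<c$, or if $c=0$ and the number of points is even. Otherwise there is none.
\end{prop}

\begin{proof}
\emph{Step 1: a lower bound for the dimension.} Write $\gcd(C,T)=D^2C_1$. The tuples $(A,B,D,C_1)$ with $D^2C_1\mid C$ and $\deg D^2C_1=n-1-c$ form a variety of dimension at least $2n+2-b$ at each point. On it, $D$ divides $\varphi_1$ and $\varphi_3$. So $D^2\mid T$ amounts to the $b$ equations $D\mid\varphi_2$.

The condition $C_1\mid T/D^2$ adds $n-1-c-2b$ equations. The condition $s\equiv0\bmod D$ adds $b$ more if $c>0$, and none if $c=0$. The remaining conditions are open. Hence every component $Z$ of $\mS(c,b)$ satisfies
\begin{equation}\label{eq:low}
\dim Z\ge n+3+c-\chi b=2c+4+\sum\tau_P-\chi b .
\end{equation}

\emph{Step 2: reduction.} At a general member of $Z$ the point $x=\infty$ is unramified, so the pencil has a basis of polynomials of degrees $n$ and $n-1$. Suppose that $e_z\ge3$ at a finite point $z$. Choose a basis $\tilde A,\tilde B$ of polynomials of different degrees with $\tilde B(z)=0$, and pass to
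\[
\bigl(\tilde A,\ \tilde B/(x-z)^4\bigr)\ \text{ if } e_z\ge4,\qquad\bigl((x-z)\tilde A,\ \tilde B/(x-z)^3\bigr)\ \text{ if } e_z=3 .
\]
The new pair is coprime and has the same $s$. In the first case $\tau_z$ drops by $2$, and in the second it drops from $1$ to $0$. Iterating, we reach a reduced pair with $\deg C_0=c$.

Let $Q$ be the product of the factors $x-z$ with $\tau_z$ odd. Put $\nu=\deg Q$ and $\beta=\sum\lfloor\tau_P/2\rfloor$. The degrees of the reduced pair are congruent to $n+\nu$ and $n+\nu-1$ modulo $4$, in some order. Moreover $QA$ and $QB$ lie in
\[
E=\{F\in\fM:\ \deg F\le n+\nu,\ Q\mid F\}.
\]
For $F_1,F_2\in E$, the determinant of their coordinates in the basis $A_0,B_0$ vanishes at the roots of $Q$. Therefore
\begin{equation}\label{eq:Delta}
W(F_1/Q,F_2/Q)=C_0^2Q^2\Delta^4,\qquad\deg\Delta\le\beta .
\end{equation}
By Lemma~\ref{lem:move}, $\dim E\le\beta+2$. Once $\fM$ and the divisor $\sum\tau_PP$ are fixed, $W$ is fixed up to a scalar. So the pairs $(A,B)$ then depend on at most $\beta+4$ parameters.

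\emph{Step 3: the general member.} For a point $P$ with $\tau_P>0$, put $\iota_P=0$ if $P$ is a pole of $s$ or if $\chi\sigma_P>0$. In these cases $\fM$ determines $P$ up to finitely many choices. Otherwise put $\iota_P=1$. If $\xi\le2c$ is the number of parameters on which $\fM$ depends, Step~2 gives
\[
\dim Z\le\xi+\sum\iota_P+\beta+4 .
\]
Comparison with \eqref{eq:low} yields
\[
0\le(\xi-2c)+\sum_{\tau_P>0}\bigl(\iota_P-\lceil\tau_P/2\rceil+\chi\sigma_P\bigr).
\]
Since $2\sigma_P\le\tau_P$, no summand is positive. So equality holds throughout.

This gives the dimension of $Z$. It also shows that $\delta\in\{1,3\}$, and that $\fM$ and the points with $\iota_P=1$ are general. By Lemma~\ref{lem:mono}, the zeros and poles of $s$ are simple if $c>0$, and $b<c$. The vanishing of the summands now leaves the four listed values of $(\rho,\mu,\sigma)$.

We have $n+\nu=c+1+2(\nu+\beta)$. By the congruences in Step~2, $\delta=1$ if $\nu+\beta$ is even, and $\delta=3$ if it is odd. For $c=0$ only $\delta=1$ is possible, and $\nu+\beta$ is the number of ramification points. So this number is even.

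\emph{Step 4: existence and uniqueness.} Fix numbers of points obeying the restrictions. They determine $\delta$. Choose $\fM$, then $\chi b$ zeros of $s$, and then the points with $\iota_P=1$. By Lemma~\ref{lem:mono}, these choices form an irreducible variety. By Step~3, it suffices to show that the pairs over a general choice form a nonempty irreducible variety of dimension $\beta+4$.

The polynomials in $\fM$ of degree at most $n+\nu$ are the sections of a bundle $\mE_0=\mO(k_1)\oplus\mO(k_2)$ on the line with coordinate $x^4$. By the choice of $\delta$, we have $k_1+k_2=\nu+\beta$ and $|k_1-k_2|\le1$. Vanishing at the roots of $Q$ defines a subsheaf $\mE$ of degree $\beta$ with $H^0(\mE)=E$. General points impose independent conditions on any space of polynomials, so
\[
h^0(\mE(-i))=\max\{0,\ h^0(\mE_0(-i))-\nu\}.
\]
This vanishes for $i=\lceil\beta/2\rceil+1$. Hence $\mE\cong\mO(\lceil\beta/2\rceil)\oplus\mO(\lfloor\beta/2\rfloor)$, and $\mE$ is globally generated.

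A general $F_1\in E$ is thus a nowhere vanishing section of $\mE$. So every $\Delta$ occurs in \eqref{eq:Delta} for some $F_2$, which is unique modulo $F_1$. We take for $\Delta$ a scalar multiple of the polynomial whose roots are the chosen points with $\rho=2$.

At each finite point, some local section $F$ of $\mE$ has $F/Q$ invertible. At the roots of $Q$ this holds because $B_0/A_0$ is unramified there. By global generation, $F_1/Q$ is therefore coprime to the Wronskian \eqref{eq:Delta}, which has degree $2n-2$. Hence $(F_1/Q,F_2/Q)\in\mP$. This pair has the same $s$ as $(A_0,B_0)$, so it has the required ramification. These pairs form an irreducible variety of dimension $(\beta+2)+1+1$.
\end{proof}

\begin{cor}\label{cor:p2}
For $p=2$, the components of $\mA_4$ correspond to the collections of types in the table of Theorem~\ref{thm}. They have dimension $3n+4-\chi b$.
\end{cor}

\begin{proof}
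The four values in Proposition~\ref{prop:S} give the types $(2,0)$, $(2,1)$, $(4,2)$, $(4,4)$. By \eqref{eq:rank}, we obtain irreducible families of the stated dimension whose closures cover $\mA_4$. Those with $\chi b=0$ have maximal dimension, so they are components.

A family with $c>0$ does not lie in the closure of one with $c=0$, since $T=0$ is a closed condition. Suppose that it lies in the closure of a family with invariants $\tilde c>0$ and $\tilde b$. The denominator of $g^2/W$ has degree $4b$, so $b\le\tilde b$. Comparing dimensions shows that the two families coincide.
\end{proof}

\section{Lines of higher contact}\label{s:high}

\begin{lemm}\label{lem:high}
Let $p=0$ or $p\ge d$, and let $4\leq k\le d$. A triple is $k$-admissible if and only if $(k-2)m_P\le r_P$ for all $P$.
\end{lemm}

\begin{proof}
Sufficiency is clear from \eqref{eq:lagrange} and Lemma~\ref{lem:local}. Suppose that the inequality fails at a point of type $(r,m)$. Let $j$ be minimal with $jm>r$, so that $2\le j\le k-2$. Then $w^j\varphi'$ has a pole of some order $o$ with $1\le o\le m$. Taking $j-1$ derivatives multiplies its leading coefficient by $\pm o(o+1)\cdots(o+j-2)$. This is nonzero in $\KK$, because
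\[
o+j-2\le(j-1)m\le r<n .
\]
So $\gamma_j$ has a pole.
\end{proof}

\begin{lemm}\label{lem:max}
Let $p\nmid n$. A triple is $d$-admissible if and only if all poles of $\omega$ are simple and lie at points with $e_P=n$.
\end{lemm}

\begin{proof}
Let $\mathrm{val}$ extend the normalized valuation at $\lambda_0$, and put $w_i=w(t_i)$. Suppose that $m=\sum_{\varphi(P)=\lambda_0}m_P$ is positive. The condition at $\lambda_0$ is that all coefficients of
\[
\prod_i(x_1-t_ix_2-w_i)=\Pi_0(x_1)-x_2\Pi_1(x_1)+\cdots
\]
are regular, except for the constant term.

Suppose that the fiber is a single point with a simple pole. Then $\mathrm{val}(w_i)=-1/n$. The coefficients in question have valuation greater than $-1$ and lie in $\KK(\lambda)$, so they are regular.

Conversely, assume the condition. By Lemma~\ref{lem:N}(c), the constant term has valuation $-m$. The Newton polygon of $\Pi_0$ gives $\mathrm{val}(w_i)=-m/n$ for all $i$. We have $\Pi_1(w_i)=t_i\Pi_0'(w_i)$. The polynomials $\Pi_0'$ and $\Pi_1$ have regular coefficients, and their coefficients of $x_1^{n-1}$ are $n$ and $\sum t_j$. Hence
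\[
\mathrm{val}\Bigl(t_i-\frac1n\sum t_j\Bigr)\ge\frac mn>0 .
\]
So all $t_i$ specialize to one point $P$, and $e_P=n$. Then $\mathrm{val}(t_i-P)=1/n$, whereas $\frac1n\sum t_j-P\in\KK(\lambda)$ has valuation at least $1$. The left-hand side above is therefore $1/n$, and $m=1$.
\end{proof}

\begin{prop}\label{prop:high}
Under the assumptions of Theorem~\ref{thm2}, $\mA_k$ has one component for each $0\le M\le(2n-2)/(k-2)$, and no others. This component has dimension $3n+4-(k-4)M$, its general member has defect $M$, and its members of defect $0$ have codimension $M$.
\end{prop}

\begin{proof}
For $p=0$ or $p\ge d$, let $J_M=J(M,0)$ with $j=k-2$. By Proposition~\ref{prop:irr} and Lemma~\ref{lem:exist}, it is nonempty and irreducible of dimension $2n+2-(k-3)M$.

For $k=d$ and $p\nmid n$, let $J_M$ consist of the $(A,B,V)$ where the roots of $V$ are $M$ distinct totally ramified points. Such points have $r_P=n-1$, so $M\le2$. The condition says that the pencil contains the $n$-th powers of the linear factors of $V$. So $J_M$ is again irreducible of dimension $2n+2-(k-3)M$.

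In both cases $J_M$ is proper over $\mP$. The sections $\omega=U/V$ form a vector bundle of rank $n+2+M$ over $J_M$. Its image is closed and irreducible, of the stated dimension. By Lemmas~\ref{lem:high} and~\ref{lem:max}, these images cover $\mA_k$.

The defect of the general member is $M$, and the defect can only drop under specialization. The dimension does not increase with $M$. So no image contains another. Finally, defect $0$ means that $V\mid U$, which is $M$ linear conditions.
\end{proof}

\section{Proof of Theorems \ref{thm} and \ref{thm2}}\label{s:proof}

It remains to find smooth surfaces in each family.

\begin{lemm}\label{lem:smooth}
Let $(A,B,g)\in\mA_k$. If $k<d$ or $p\nmid n$, then the surface \eqref{eq:f} is smooth for general $h$. If $k=d=4$ and $p=3$, the same holds for the general member of each component of $\mA_4$.
\end{lemm}

\begin{proof}
The surface is smooth along $\ell$. If $k<d$, then $I^k_d$ contains all $x_3^{d-1}x_i$ and $x_4^{d-1}x_i$. So a singularity at a given point off $\ell$ imposes four independent conditions on $h$, and the claim follows.

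Let $k=d$. The singular points lie in the set
\[
\Sigma=V(\partial f/\partial x_1,\ \partial f/\partial x_2)\setminus\ell ,
\]
which does not depend on $h$. A singularity at a given point of $\Sigma$ imposes two independent conditions on the binary form $h$. So it suffices to show that $\Sigma$ meets a general plane through $\ell$ in a finite set and contains no such plane minus $\ell$.

Let $p\nmid n$. By Euler's formula, the partial derivatives of $\lambda A-B$ never both vanish identically, and for general $\lambda$ they have no common zero on $\ell$. This gives both claims.

Now let $p=n=3$. The three lines $L_{t_i}$ are concurrent if and only if $w\in\KK(\varphi)+\KK(\varphi)t$. Each component is stable under adding a form of degree $4$ to $\omega$. The quotients of these forms by $A$ span $\KK(t)$ over $\KK(\varphi)$. So the lines are not concurrent for the general member. In suitable affine coordinates $u,v$ on a general plane minus $\ell$, the fiber is then given by $uv(1-u-v)+\mathrm{const}$. This polynomial has finitely many critical points.

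If $\Sigma$ contains the plane over $\lambda_0$, then $G_0(x,\lambda_0)$ is a cube and $G_1(x,\lambda_0)=0$. So $g$ vanishes to order at least $3$ at a ramification point. But a general member has $\ord_Pg=r_P-m_P\le2$ at all ramification points with $r_P\geq3$, since only the types $(3,1)$, $(4,2)$, $(3,3)$ can occur there.
\end{proof}

\subsubsection*{Proof of Theorem \ref{thm}}
Part (a) is Proposition~\ref{prop:segre}. By Corollary~\ref{cor:eq} and Lemma~\ref{lem:smooth}, the components of $\mY_4$ correspond to those of $\mA_4$. These are listed in Proposition~\ref{prop:p5} together with Lemma~\ref{lem:exist}, in Proposition~\ref{prop:p3}, and in Corollary~\ref{cor:p2}. Note that $(a,pb)=(1,2n-4)$ is the case $(a,c)=(1,0)$ of the table.

The terms $f_1,f_2,f_3$ have $9d-11$ coefficients in total, and $3n+4=3d+1$. This gives the codimensions and proves (b). \qed

\subsubsection*{Proof of Theorem \ref{thm2}}
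The statements about components follow from Corollary~\ref{cor:eq}, Proposition~\ref{prop:high}, Lemma~\ref{lem:smooth} and Theorem~\ref{thm}(a).

Let $k=d$. By Lemma~\ref{lem:max}, we only need to decide when $m_P=0$ at a totally ramified point $P$. Say that $P$ is the point $x=0$ and lies over $\lambda_0$. If $m_P=0$, then $N$ is regular at $\lambda_0$ and specializes to a product of lines through $P$. Since $G-N$ is a multiple of $y^n$, the fiber is given by a form of degree $n$ in $x,y$. So it consists of lines through $P$.

Conversely, if the fiber consists of lines through $P$, then $x^{n-1}$ divides $G_1(x,\lambda_0)$. As $g\equiv A^2G_1(x,\lambda_0)\bmod x^n$ and $r_P=n-1$, we get $m_P=0$. \qed

\begin{rem}\label{rem:IV}
For $d=4$ and $p\ne2,3$, the families with $M=1$ and $M=2$ are the families $\mathcal T$ and $\mathcal Z$ of \cite{RS}. The irreducible quintic and sextic found there are the surfaces $S_\ell$.

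In characteristic $3$, the criterion by fibers of type $IV$ is false. Take $\varphi=x^3/(1-x^2)$, whose only ramification point is $x=0$, with $r=4$. Let $\omega$ be general with a simple pole there. The triple is admissible by Lemma~\ref{lem:odd}. At $x=0$, the functions $\gamma_1$ and $\gamma_2$ vanish to orders $3$ and $1$. Hence $G_1(x,0)=0$ and $G_2(x,0)$ is a nonzero multiple of $x$. The fiber over $\lambda=0$ is thus given by $x^3+\alpha xy^2+\alpha'y^3$ with $\alpha\ne0$, and it has type $IV$.

In particular $\Sigma$ does not contain the plane of this fiber, and the proof of Lemma~\ref{lem:smooth} shows that $X$ is smooth for general $h$. But $M=1$, so $X$ is not given by Segre's construction.
\end{rem}

\end{document}
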